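# TWO CHANGES OF TIME ARE NECESSARY AND SUFFICIENT FOR THE QUANTUM MEASUREMENT PROCESS

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Many Time Interpretation (MTI) of Dugić proposes that state reduction is a stochastic change of local Time. We determine when such changes can produce the final states prescribed by quantum theory. By a change of Time we mean Schrödinger evolution under fixed commuting Hamiltonians, each acting for its own random duration. The durations may depend arbitrarily on the state of the object. We prove three results. (i) With one change of Time, the least mean-square error in an ideal measurement on a $d$-level object is
$$2-\sqrt{\pi}\,\frac{d!\,\sqrt{d+5/4}}{\Gamma(d+3/2)},$$
however large the apparatus and the environment are. (ii) For an arbitrary measurement, the error after one change is at least a universal constant times the information gained. (iii) Two changes of Time reproduce every measurement with finitely many outcomes exactly, in every run. They use a finite-dimensional environment, which returns exactly to its initial state.

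**Extended Abstract:** In MTI the final state of "object + apparatus + environment" (O+A+E) agrees with the projection postulate by an interpretational rule. The later Local Time Scheme supplies a dynamics, namely the Schrödinger law with random local clock readings, and derives approximate decoherence from it. This leaves open whether clock readings can carry a *single* system into the state belonging to its outcome.

The answer depends on the number $s$ of successive, state-dependent changes of Time. For an ideal measurement the optimal errors $\varepsilon_s$ are as follows.

| Object | $\varepsilon_0$ | $\varepsilon_1$ | $\varepsilon_2$ |
|---|---|---|---|
| $d=2$ | $2/5$ | $2-8\sqrt{13}/15\approx0.077$ | $0$ |
| $d=3$ | $22/35$ | $2-16\sqrt{17}/35\approx0.115$ | $0$ |
| $d\to\infty$ | $2$ | $2-\sqrt\pi\approx0.228$ | $0$ |

The column $\varepsilon_0$ corresponds to assigning one Time axis to each outcome. The Born probabilities are assumed throughout.

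## BARE ESSENTIALS

**1.** The models allow any environment and any law for the clock readings. (*Sections 2, 3*)

**2.** One change of Time leaves an error that no apparatus can remove. (*Sections 4–7; Appendices I, II*)

**3.** Two changes remove it completely, with a number of clocks of optimal order. (*Sections 8, 9; Appendix III*)

**4.** The physical origin of the law of the clocks remains open. (*Sections 10, 12*)

## 1. INTRODUCTION

Dugić 1998 treats the transition $\psi\otimes\chi\to\psi_a\otimes\chi_a$ as a real process in a single composite system, and attributes it to a stochastic choice of local Time. His main conclusion is that the projection postulate then holds for O+A+E without any reduction process. In his Section 19 he notes that this final state is obtained by definition.

We turn the conclusion into a mathematical question and answer it. For this a dynamical law has to be specified. Section 11 of that paper suggests a single law, expressed in local Times with $dt^{(i)}=g_i\,dt$. We take it to be the Schrödinger law, as the Local Time Scheme does (Jeknić-Dugić et al 2014, 2025). Earlier work is compared with ours in Section 11.

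We put $\hbar=1$. The object has state space $\mathbb C^d$ with $d\ge2$, and $\mathbb E$ denotes the uniform average over its unit vectors $\psi$.

## 2. DEFINITION OF A CHANGE OF TIME

Let $H_1,\dots,H_m$ be self-adjoint operators with commuting spectral projections. A **change of Time** is an evolution
$$U(\tau)=\exp\Big(-i\sum_j\tau_jH_j\Big),\tag{1}$$
in which the operators are fixed and the **clock readings** $\tau_j$ are random.

The basic example is a collection of noninteracting subsystems, each with its own Hamiltonian and its own Time. The case $m=1$ is an arbitrary interacting system with one Time. Because the operators commute, random rates $g_j(t)$ enter only through $\tau_j=\int g_j\,dt$. Thus (1) also covers rates that respond to the evolving state.

## 3. THE MEASUREMENT SCHEME AND ITS ERROR

### 3.1 What quantum theory prescribes

The whole O+A+E has a separable Hilbert space $\mathcal H$ and starts in $\psi\otimes\chi$. A **measurement** is a finite or countable family of nonzero linear maps $K_a:\mathbb C^d\to\mathcal H$ with $\sum_aK_a^\dagger K_a=1$. The probability and the final state for outcome $a$ are
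$$W_a(\psi)=\|K_a\psi\|^2,\qquad \Phi_a(\psi)=K_a\psi/\|K_a\psi\|.\tag{2}$$
The index $a$ may include unobserved records in the environment.

The measurement is **complete** if every $K_a$ has rank one. The **ideal** measurement of an orthonormal basis $e_1,\dots,e_d$ is the example
$$K_a\psi=\psi_a\,e_a\otimes\chi_a,\qquad \psi_a=\langle e_a|\psi\rangle,\tag{3}$$
where $\chi,\chi_1,\dots,\chi_d$ are orthonormal.

### 3.2 Many Time models

A **model with $s$ changes of Time** produces in each run an outcome $a$ and a state
$$\Psi=S_sU_s(\tau^{(s)})\,S_{s-1}\cdots S_1U_1(\tau^{(1)})\,S_0\,(\psi\otimes\chi).\tag{4}$$
Each $U_r$ has the form (1). The $S_r$ are unitaries, which represent premeasurement, amplification and decoherence.

The Hamiltonians and the $S_r$ may depend on $a$, so that each outcome can have its own laws. They may not depend on $\psi$. The joint law of $a$ and the readings may depend on $\psi$ in any measurable way, provided that $a$ has probability $W_a(\psi)$.

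We also allow a further environment E″ in a fixed state $\kappa$. It replaces $\chi$ by $\chi\otimes\kappa$ and $K_a\psi$ by $K_a\psi\otimes\kappa$.

### 3.3 The error

The **error** $\varepsilon$ of a model is the mean, over $\psi$, the outcome and the readings, of
$$\min_\theta\|\Phi_a-e^{i\theta}\Psi\|^2=2-2|\langle\Phi_a|\Psi\rangle|.\tag{5}$$
Let $\varepsilon_s$ be its infimum over models with $s$ changes of Time.

If the law of the readings, given $a$, is independent of $\psi$, then (4) is a mixture of models with $s=0$. Its error is then at least $\varepsilon_0$, however many stages it has. This applies in particular when each outcome has one fixed Time axis.

## 4. WHAT ONE CHANGE OF TIME CONSERVES

**Lemma 1.** *Fix a model with $s=1$ and an outcome $a$. One can identify $\mathcal H$ with a space $L^2(\Omega,\mu)$ and find functions $v,k:\Omega\to\mathbb C^d$ such that, for every $\psi$ and all readings,*
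$$|\Psi(\omega)|=|\langle v(\omega)|\psi\rangle|,\qquad (K_a\psi)(\omega)=\langle k(\omega)|\psi\rangle,\qquad \int|v\rangle\langle v|\,d\mu=1.\tag{6}$$

*Proof.* Write $\Psi=S_1U_1(\tau)S_1^\dagger\,J\psi$, where $J\psi=S_1S_0(\psi\otimes\chi)$ is an isometry. By the spectral theorem, the commuting operators $S_1H_jS_1^\dagger$ are simultaneously multiplications by real functions on some $\sigma$-finite $L^2(\Omega,\mu)$. Hence $|\Psi(\omega)|=|(J\psi)(\omega)|$.

Put $v_j=\overline{Je_j}$ and $k_j=\overline{K_ae_j}$. The last identity in (6) is $J^\dagger J=1$. ∎

## 5. ONE CHANGE OF TIME: COMPLETE MEASUREMENTS

Define
$$\beta_d=\int_0^1t^{1/2}(1-t)^{d-1}dt=\frac{\sqrt\pi\,\Gamma(d)}{2\,\Gamma(d+3/2)}.$$
Appendix I shows that, for unit vectors $m$ and $u$,
$$\mathbb E\,|\langle m|\psi\rangle|^2|\langle u|\psi\rangle|=\beta_d\Big(1+\tfrac12|\langle m|u\rangle|^2\Big).\tag{7}$$

**Theorem 1.** *For every complete measurement,*
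$$\varepsilon_0\ge2-3d\beta_d,\qquad \varepsilon_1\ge2-2d\beta_d\sqrt{d+5/4}.\tag{8}$$
*For the ideal measurement both bounds are attained. The second is attained with an apparatus of dimension $d+1$, with $d+1$ outcome-independent Hamiltonians, and with $S_0=S_1=1$.*

### 5.1 Proof of the bounds

Write $K_a=\sqrt{w_a}\,|\phi_a\rangle\langle m_a|$ with unit vectors $\phi_a$ and $m_a$. Taking the trace of $\sum_a K_a^\dagger K_a=1$ gives $\sum_aw_a=d$.

For $s=0$ the overlap $|\langle\phi_a|\Psi\rangle|$ equals $|\langle u_a|\psi\rangle|$ for some $u_a$ with $\|u_a\|\le1$. By (7) the mean overlap is at most $\frac32d\beta_d$. This gives the first bound.

For $s=1$, Lemma 1 gives, whatever the readings,
$$|\langle\phi_a|\Psi\rangle|\le\int|\phi_a(\omega)|\,|\langle v(\omega)|\psi\rangle|\,d\mu.$$
Put $x=|\langle m_a|v\rangle|^2/\|v\|^2\in[0,1]$, with $x=0$ where $v=0$. By (6),
$$\int\|v\|^2d\mu=d,\qquad\int\|v\|^2x\,d\mu=1.$$
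We use (7), the Cauchy–Schwarz inequality, and $(1+x/2)^2\le1+5x/4$. The contribution of outcome $a$ to the mean overlap is then at most
$$w_a\beta_d\int|\phi_a|\,\|v\|\,(1+x/2)\,d\mu\le w_a\beta_d\Big(\int\|v\|^2(1+5x/4)\,d\mu\Big)^{1/2}=w_a\beta_d\sqrt{d+5/4}.$$
Summing over $a$ gives the second bound.

### 5.2 The optimal models

For $s=0$, let $S_0$ send $e_j\otimes\chi$ to $e_j\otimes\chi_j$. The overlap is $|\psi_a|$, and its mean is $\frac32d\beta_d$.

For $s=1$, put
$$r_{aj}=\frac{1+\delta_{aj}/2}{\sqrt{d+5/4}},\qquad\text{so that}\qquad\sum_jr_{aj}^2=1.$$
Choose an orthonormal basis $|j,l\rangle$ of $\mathbb C^d\otimes\mathbb C^{d+1}$, with $1\le j\le d$ and $l\in\mathbb Z_{d+1}$, such that
$$e_j\otimes\chi=|j,0\rangle,\qquad e_a\otimes\chi_a=\sum_jr_{aj}|j,a\rangle.$$
Such a basis exists because each side lists $2d$ orthonormal vectors.

Let $H_j=\sum_l|j,l\rangle\langle j,l|$. Let $H_0$ act only on the label $l$, have integer spectrum, and be such that $e^{-2\pi iH_0/(d+1)}$ is the shift $l\mapsto l+1$. These operators commute.

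For outcome $a$ take the readings $\tau_j=\arg\psi_j$ and $\tau_0=2\pi a/(d+1)$. Then $\Psi=\sum_j|\psi_j|\,|j,a\rangle$. By (7), the mean overlap is
$$\sum_{a,j}r_{aj}\,\mathbb E|\psi_a|^2|\psi_j|=\beta_d\sum_{a,j}r_{aj}(1+\delta_{aj}/2)=d\beta_d\sqrt{d+5/4}.\qquad∎$$

### 5.3 Dependence on the dimension

When $d$ increases by one, the square of this overlap is multiplied by
$$\frac{(d+1)^2(d+9/4)}{(d+3/2)^2(d+5/4)}.$$
The denominator exceeds the numerator by $d/2+9/16$. So the second bound in (8) increases with $d$, and by Stirling's formula it tends to $2-\sqrt\pi$.

## 6. ONE CHANGE OF TIME: ARBITRARY MEASUREMENTS

The obstruction persists for weak and degenerate measurements. We measure the information gained by
$$I=\sum_a\frac{\operatorname{Var}W_a}{\mathbb EW_a},\tag{9}$$
the $\chi^2$ mutual information between $\psi$ and the outcome. It vanishes exactly when all the probabilities are independent of $\psi$.

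**Theorem 2.** *For every measurement,*
$$\frac{I}{8640}\le\varepsilon_1\le\varepsilon_0\le2(d+1)\,I.\tag{10}$$
*Thus one change of Time can approximate a measurement arbitrarily well if and only if the measurement yields no information.*

The lower bound rests on the following inequality, proved in Appendix II.

**Lemma 2.** *Let $W(\psi)=\langle\psi|E|\psi\rangle$ with $E\ge0$ and $E\ne0$. For all $k,v\in\mathbb C^d$,*
$$\mathbb E\Big(|\langle k|\psi\rangle|-\sqrt W\,|\langle v|\psi\rangle|\Big)^2\ge\frac{\|v\|^2}{8640\,d}\,\frac{\operatorname{Var}W}{\mathbb EW}.$$

*Proof of Theorem 2.* By Lemma 1, for all readings and all $\theta$,
$$W_a\|\Phi_a-e^{i\theta}\Psi\|^2=\|K_a\psi-e^{i\theta}\sqrt{W_a}\,\Psi\|^2\ge\int\Big(|\langle k|\psi\rangle|-\sqrt{W_a}\,|\langle v|\psi\rangle|\Big)^2d\mu.$$
Average over $\psi$, apply Lemma 2, use $\int\|v\|^2d\mu=d$, and sum over $a$. This gives the first inequality. The second follows by setting the readings to zero.

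For the third, write $K_a=J_a\sqrt{E_a}$ with $E_a=K_a^\dagger K_a$ and $J_a$ an isometry. For outcome $a$ choose $S_0$ so that $\Psi=J_a\psi$. Then
$$W_a|\langle\Phi_a|\Psi\rangle|=\sqrt{W_a}\,\langle\psi|\sqrt{E_a}|\psi\rangle\ge\langle\psi|\sqrt{E_a}|\psi\rangle^2.$$
Put $p_a=\mathbb EW_a$. A variance is at most the mean-square deviation from any constant, so
$$\frac\varepsilon2\le\sum_a\mathbb E\Big(W_a-\langle\psi|\sqrt{E_a}|\psi\rangle^2\Big)\le\sum_a\frac{\operatorname{tr}(\sqrt{E_a}-\sqrt{p_a})^2}{d}\le\sum_a\frac{\operatorname{tr}(E_a-p_a)^2}{d\,p_a}.$$
By (I.2), the last sum is $(d+1)I$. ∎

## 7. TENTATIVE CONCLUSION

A single stochastic choice of Time, preceded and followed by any unitary amplification, cannot replace state reduction.

Unobserved records in the environment do not help. Splitting the outcomes of a complete measurement leaves it complete. Splitting the outcomes of any measurement cannot decrease $I$, by the Cauchy–Schwarz inequality.

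The reason for the failure is Lemma 1: the moduli in (6) retain information about $\psi$ that the measurement has to erase. A second change of Time, which does not commute with the first, can alter these moduli.

## 8. TWO CHANGES OF TIME

**Theorem 3.** *For every $n\ge2$ there are a finite-dimensional space $\mathcal E$, a unit vector $\kappa\in\mathcal E$, and two families $H_0,\dots,H_{6n}$ and $G_0,\dots,G_{6n}$ of Hermitian operators on $\mathbb C^n\otimes\mathcal E$ with the following properties. Each family is commuting and has integer spectra. For all unit vectors $x,y\in\mathbb C^n$ there are readings $\tau_j,\sigma_j\in[0,2\pi)$, Borel functions of $(x,y)$, such that*
$$e^{-i\sum_j\sigma_jG_j}\,e^{-i\sum_j\tau_jH_j}\,(x\otimes\kappa)=y\otimes\kappa.\tag{11}$$

We first solve the problem exactly near each pair $(x,y)$. We then let one clock in each family select among finitely many local solutions.

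### 8.1 A redundant encoding

Label the coordinates, or *modes*, of $\mathbb C^{6n}$ by $(r,\pm)$ with $r\in\mathbb Z_{3n}$. Define an isometry $V:\mathbb C^n\to\mathbb C^{6n}$ by
$$(Vx)_{r,\pm}=\frac1{\sqrt{6n}}\sum_{j=0}^{n-1}x_j\,e^{2\pi ijr/(3n)}.\tag{12}$$
The modes form $3n$ pairs with equal amplitudes. For $x\ne0$ at most $n-1$ pairs vanish, since a nonzero polynomial of degree less than $n$ has at most $n-1$ roots.

**Lemma 3.** *Every pair $(x^\circ,y^\circ)$ of unit vectors has a neighbourhood, and a unitary $F$ on $\mathbb C^{6n}$, with the following property. For every pair of unit vectors $(x,y)$ in the neighbourhood there are diagonal unitaries $D,D'$, Borel functions of $(x,y)$, such that*
$$D'FD\,Vx=Vy.$$

The proof is in Appendix III.

### 8.2 Proof of Theorem 3

The product of two unit spheres is compact. So finitely many neighbourhoods from Lemma 3 cover it, with unitaries $F_1,\dots,F_L$. Put $F_0=1$.

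Introduce a register with basis $|l\rangle$, $l\in\mathbb Z_{L+1}$. Write its cyclic shift as $C=e^{-2\pi iN/(L+1)}$, where $N$ has integer spectrum. On $\mathbb C^{6n}\otimes\mathbb C^{L+1}$ define
$$H_0=1\otimes N,\qquad H_m=|m\rangle\langle m|\otimes1\quad(1\le m\le6n),$$
$$\mathbf F=\sum_{l=0}^LF_l\otimes|l\rangle\langle l|,\qquad G_j=\mathbf F^\dagger H_j\mathbf F.$$

Given $(x,y)$, take the first neighbourhood $l$ that contains it, with the corresponding $D$ and $D'$. Suitable readings of the first family produce $D\otimes C^l$. Suitable readings of the second produce $\mathbf F^\dagger(D'\otimes C^{-l})\mathbf F$. Together they give
$$\mathbf F^\dagger(D'\otimes C^{-l})\,\mathbf F\,(D\otimes C^l)\,(Vx\otimes|0\rangle)=\mathbf F^\dagger(D'F_lDVx\otimes|0\rangle)=Vy\otimes|0\rangle.$$

Finally, identify $\mathbb C^{6n}$ with $\mathbb C^n\otimes\mathbb C^6$ so that $Vx=x\otimes f$ for a fixed unit vector $f$. Then (11) holds with $\mathcal E=\mathbb C^6\otimes\mathbb C^{L+1}$ and $\kappa=f\otimes|0\rangle$. ∎

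## 9. THE "WHOLE" O+A+E

**Corollary.** *Every measurement with finitely many outcomes has a model with two changes of Time in which*
$$\psi\otimes\chi\otimes\kappa\longrightarrow\Phi_a(\psi)\otimes\kappa\qquad\text{with probability }W_a(\psi),\tag{13}$$
*exactly and for every $\psi$. The Hamiltonians are independent of the outcome, and $S_0=S_1=S_2=1$.*

*Proof.* Let $\mathbb C^n\subset\mathcal H$ be the span of all the vectors $\psi\otimes\chi$ and $K_a\psi$. Let E″ have the state space $\mathcal E$ of Theorem 3, and extend the Hamiltonians by zero. Draw $a$ with probability $W_a(\psi)$, and use the readings for $x=\psi\otimes\chi$ and $y=\Phi_a(\psi)$. ∎

For the ideal measurement the final ensemble is
$$\sum_a|\psi_a|^2\,|e_a\rangle\langle e_a|\otimes|\chi_a\rangle\langle\chi_a|\otimes|\kappa\rangle\langle\kappa|.$$
This is the state postulated in Eq. (23) of Dugić 1998, including its uncorrelated environment E″. Here each member of the ensemble reaches its final state by the Schrödinger law in its own Times.

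### 9.1 The number of clocks

For the ideal measurement $n=2d$, so the model uses $24d+2$ clocks. This order is optimal among finite-dimensional models.

Indeed, suppose that such a model has zero error and uses $m$ clocks in total for outcome $a$. Running (4) backwards from $e_a\otimes\chi_a$ defines a smooth map from $\mathbb R^m$ to projective space. Its image has Hausdorff dimension at most $m$. It contains the ray of $\psi\otimes\chi$ for almost every $\psi$, and hence $m\ge2d-2$.

### 9.2 One clock for each change

Take rationally independent numbers $\gamma_j$, and put $H=\sum_j\gamma_jH_j$ and $G=\sum_j\gamma_jG_j$. By Kronecker's theorem the points $(t\gamma_j)_j$, $t\ge0$, are dense modulo $2\pi$. Hence $e^{-it'G}e^{-itH}$ achieves (13) to any prescribed accuracy, with two fixed Hamiltonians on the same finite-dimensional space.

In the same way, a single Hamiltonian approaches the optimum of Theorem 1. The gap between $\varepsilon_1$ and $\varepsilon_2$ is therefore already present with one clock for each change.

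## 10. SOME CRITICAL REMARKS

**The probabilities are an input.** We have not derived the Born rule, or identified an effect that selects the readings. Theorem 1 and Section 3.3 show that, even given the outcome, the law of the readings must depend on $\psi$. The readings are therefore to be regarded as hidden variables.

**The Hamiltonians are constructed for the purpose.** They act on the whole entangled system and need not be spatially local. The compactness argument gives no numerical bound on $\dim\mathcal E$. Energy balance and macroscopic irreversibility are not addressed.

**The error concerns single runs of the whole.** This is the level at which MTI makes its claim. Agreement of averaged or reduced density matrices is a weaker demand, and our lower bounds do not apply to it. They also exclude final states in which the environment keeps an intact $\psi$ beside an informative outcome, since no measurement (2) has such final states.

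## 11. COMPARISON WITH EARLIER WORK

### 11.1 The Local Time Scheme

Building on Kitada's local time, Jeknić-Dugić et al 2014 average the Schrödinger evolution over a Gaussian clock reading. They obtain approximate decoherence and a unique pointer basis.

Their 2025 paper treats individual many-particle systems. Its dynamics is a succession of products of local evolutions, each of the form (1), and it argues for distinguishability and irreversibility of the resulting trajectories.

Our results concern convergence to the state of a definite outcome. They cover every law of the readings, give the optimal error after one stage, and give an exact realization after two. To our knowledge, Theorems 1–3 are new.

### 11.2 Other unitary descriptions of collapse

Hu and Jordan 2023 represent each collapse trajectory by a time-dependent Hamiltonian reconstructed from that trajectory. Kryukov 2026 uses many successive random Hamiltonians.

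With a number of stages that grows with $d$, exact steering by fixed generators is elementary, by two-level rotations. Theorem 3 needs two stages in every dimension, and Theorem 2 shows that this is the minimum.

### 11.3 Conservation laws

Lemma 1 is a conservation law, so Theorems 1 and 2 are related to the restriction of Araki and Yanase 1960. Their restriction, which concerns additive conserved quantities, can be made arbitrarily weak by enlarging the apparatus. Our bounds do not depend on its size.

### 11.4 State synthesis and phase masks

Irani et al 2022 and Rosenthal 2024 approximate arbitrary states with one oracle query if state-dependent garbage may remain. Irani et al also give a two-query approximation without garbage.

The register in Section 8.2 is the familiar device of loading a description and then erasing it, recalled by Rosenthal. By itself it reaches only finitely many targets from a given input. Lemma 3 is what makes the result exact on a continuum. Theorem 1 quantifies the cost of forbidding garbage after one stage.

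Bounding an overlap by its moduli is standard for phase-only optical elements (Wyrowski 1991). The limiting squared overlap $\pi/4$ is the constant known from wavefront shaping (Vellekoop and Mosk 2007) and from the complex little Grothendieck inequality. The two-phase identity (III.1) is that of double-phase holography (Hsueh and Sawchuk 1978).

Raeker and Grbic 2021 design pairs of phase-only surfaces for lossless field control. Idel and Wolf 2015 prove that two phase masks around any unitary can map the uniform vector to itself. Lemma 3 treats varying moduli, including vanishing ones, with a unitary chosen for the purpose.

## 12. OUTLOOK

Three quantitative questions remain: the least dimension of E″, the exact number of clocks, and the best universal constant in (10). The main physical question is whether a natural local mechanism can generate the required law of the readings.

## 13. CONCLUSION

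Under the Schrödinger law in local Times, the replacement of state reduction proposed by MTI can be carried out exactly. For a measurement that yields any information, it requires two successive, noncommuting, state-dependent changes of Time. With only one, the mean-square error of a complete measurement is at least $2-8\sqrt{13}/15$, for every apparatus and every environment.

## Appendix I

For a unit vector $u$, the variable $t=|\langle u|\psi\rangle|^2$ has density $(d-1)(1-t)^{d-2}$ on $[0,1]$. Therefore
$$\mathbb E\,t^r=\frac{r!}{d(d+1)\cdots(d+r-1)}\le\frac{r!}{d^r},\qquad r=1,2,\dots\tag{I.1}$$

Given $t$, the phase of $\langle u|\psi\rangle$ and the direction of the component orthogonal to $u$ are independent and uniform. With $x=|\langle m|u\rangle|^2$, the conditional mean of $|\langle m|\psi\rangle|^2$ is thus
$$xt+(1-x)\frac{1-t}{d-1}.$$
The beta integrals $\mathbb E\,t^{3/2}=\frac32\beta_d$ and $\mathbb E\,t^{1/2}(1-t)=(d-1)\beta_d$ now give (7).

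For $W=\langle\psi|E|\psi\rangle$, the moments $\mathbb E|\psi_i|^2|\psi_j|^2=(1+\delta_{ij})/(d(d+1))$ give
$$\mathbb EW=p=\frac{\operatorname{tr}E}{d},\qquad\operatorname{Var}W=\frac{\operatorname{tr}(E-p)^2}{d(d+1)}.\tag{I.2}$$

## Appendix II

We prove Lemma 2. The case $v=0$ is trivial. By homogeneity and unitary invariance we may take $v=e_1$. Put
$$t=|\psi_1|^2,\qquad p=\mathbb EW,\qquad X=|\langle k|\psi\rangle|,\qquad Y=\sqrt{tW}.$$
The norms $\|\cdot\|_r$ refer to $\mathbb E$. If $k\ne0$, rescale it by the nonnegative factor that minimizes $\|X-Y\|_2$. Then $X$ is an orthogonal projection of $Y$, so we may assume $\|X\|_2\le\|Y\|_2$.

Let $\mathcal Q$ be the space of Hermitian quadratic forms in $\psi$. Let $h$ be the component of $Y^2=tW$ orthogonal to $\mathcal Q$. Since $X^2\in\mathcal Q$, Hölder's inequality gives
$$\|h\|_2^2=\mathbb E\,h\,(Y^2-X^2)\le\|h\|_4\,\|X+Y\|_4\,\|X-Y\|_2.\tag{II.1}$$

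**Step 1: the norm of $X+Y$.** By (I.1), $\|t\|_r\le(r!)^{1/r}/d$. Diagonalizing $E$ and using Minkowski's inequality gives $\|W\|_r\le(r!)^{1/r}p$. Hence
$$\|Y\|_2^2\le\frac{2p}d,\qquad\|Y\|_4^4\le\frac{24p^2}{d^2},\qquad\|X\|_4^4\le2\|X\|_2^4\le\frac{8p^2}{d^2}.$$
Since $24^{1/4}+8^{1/4}<4$, we get $\|X+Y\|_4\le4\sqrt{p/d}$.

**Step 2: the fourth moment of $h$.** By Gaussian hypercontractivity, a real polynomial $P$ of degree at most four in Gaussian variables satisfies $\|P\|_4\le9\|P\|_2$ (Janson 1997, Theorem 5.10).

The function $h$ extends to a homogeneous quartic on $\mathbb R^{2d}$. A standard Gaussian vector is $\rho\psi$, with the radius $\rho$ independent of $\psi$. Thus $\|\rho^4\|_4\|h\|_4\le9\|\rho^4\|_2\|h\|_2$. As $\|\rho^4\|_2\le\|\rho^4\|_4$, we get $\|h\|_4\le9\|h\|_2$.

**Step 3: a lower bound for $\|h\|_2$.** Write $\psi=(\sqrt t\,e^{i\theta},\sqrt{1-t}\,z)$. Here $t,\theta,z$ are independent, and $\theta$ and the unit vector $z\in\mathbb C^{d-1}$ are uniform. The space $\mathcal Q$ is the sum of three spaces, consisting of the functions
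$$c_0+c_1t,\qquad\sqrt{t(1-t)}\,\operatorname{Re}\big(e^{-i\theta}\langle u|z\rangle\big),\qquad(1-t)\langle z|B|z\rangle,$$
where $u\in\mathbb C^{d-1}$ and $B$ is Hermitian and traceless. Averaging over $\theta$ and $z$ shows that the three spaces are orthogonal. They remain so after multiplication by functions of $t$.

Decompose $W-p=f_1+f_2+f_3$ accordingly, with $f_1=c\,(t-1/d)$. Then $h=h_1+h_2+h_3$ is an orthogonal sum, where $h_j$ is the component of $tf_j$ orthogonal to the $j$-th space.

From (I.1),
$$h_1=c\Big(t^2-\frac{4t}{d+2}+\frac2{(d+1)(d+2)}\Big),\qquad\|h_1\|_2^2=\frac{4d^2\,\|f_1\|_2^2}{(d+1)(d+2)^2(d+3)}.$$

For $j=2,3$ we have $h_j=(t-\bar t_j)f_j$. Here $\bar t_j$ is the mean of $t$ after reweighting by $t(1-t)$ and by $(1-t)^2$, respectively. The reweighted laws are $\mathrm{Beta}(2,d)$ and $\mathrm{Beta}(1,d+1)$, whose variances give
$$\|h_2\|_2^2=\frac{2d\,\|f_2\|_2^2}{(d+2)^2(d+3)},\qquad\|h_3\|_2^2=\frac{(d+1)\,\|f_3\|_2^2}{(d+2)^2(d+3)}.$$
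The third coefficient is the smallest, and $\sum_j\|f_j\|_2^2=\operatorname{Var}W$. For $d\ge2$ it follows that
$$d^2\|h\|_2^2\ge\Big(\frac d{d+2}\Big)^2\,\frac{d+1}{d+3}\,\operatorname{Var}W\ge\frac3{20}\operatorname{Var}W.$$

Inserting Steps 1–3 into (II.1) gives
$$\|X-Y\|_2^2\ge\frac{d\,\|h\|_2^2}{36^2\,p}\ge\frac{\operatorname{Var}W}{8640\,d\,p}.\qquad∎$$

## Appendix III

We prove Lemma 3. Let $\xi=|Vx|$ and $\eta=|Vy|$ be the vectors of moduli. Diagonal unitaries can set all phases. So it suffices to find $F$ that maps *some* vector with moduli $\xi$ (the input) to *some* vector with moduli $\eta$ (the output), for all $(x,y)$ near $(x^\circ,y^\circ)$.

**Step 1: the vanishing modes.** Let $Z$ and $Z'$ be the sets of modes on which $Vx^\circ$ and $Vy^\circ$ vanish, respectively. Each has at most $2n-2$ elements, while each of the two vectors has at least $2n+1$ nonvanishing pairs. We can therefore assign

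- to every $m\in Z'$ its own nonvanishing input pair, and
- to every $m\in Z$ its own nonvanishing output pair.

Let $B$ act on every assigned input pair by the unitary
$$(z,z')\mapsto\Big(\frac{z+z'}{\sqrt2},\frac{z-z'}{i\sqrt2}\Big),$$
and as the identity elsewhere. Define $B'$ in the same way on the output. For a pair with common modulus $c$,
$$\big(ce^{i(\alpha+\theta)},\,ce^{i(\alpha-\theta)}\big)\mapsto\sqrt2\,c\,e^{i\alpha}(\cos\theta,\sin\theta).\tag{III.1}$$
Call the two resulting coordinates *main* and *side*.

For the input pair assigned to $m\in Z'$, choose $\theta\in[0,\pi/2)$ so that the side coordinate has modulus $\eta_m$. For the output pair assigned to $m\in Z$, choose $\theta$ so that the side coordinate has modulus $\xi_m$. Both choices are possible near $(x^\circ,y^\circ)$, where these moduli are small and $c$ is bounded away from zero.

Call also *main* every input mode outside $Z$, and every output mode outside $Z'$, that belongs to no assigned pair. The input and the output then each have $R=6n-|Z|-|Z'|$ main coordinates. Their moduli form strictly positive vectors $p,q\in\mathbb R^R$, continuous in $(x,y)$, with
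$$\|p\|^2=1-\sum_{m\in Z}\xi_m^2-\sum_{m\in Z'}\eta_m^2=\|q\|^2.\tag{III.2}$$
The phases of the main coordinates, of the input modes in $Z$, and of the output modes in $Z'$ are still free. Each side coordinate has the phase of its main coordinate.

**Step 2: the main coordinates.** At $(x^\circ,y^\circ)$ the vectors $p^\circ$ and $q^\circ$ have norm one. Choose a real isometry $O$ from $(p^\circ)^\perp$ onto $(q^\circ)^\perp$, with complements taken in $\mathbb R^R$. Define a complex-linear map $T$ on $\mathbb C^R$ by
$$Tp^\circ=q^\circ,\qquad Tw=-iOw\quad\text{for real }w\perp p^\circ.$$
It maps an orthonormal basis to an orthonormal basis, so it is unitary.

For real $w\perp p^\circ$, put
$$A(w,p)=\Big|\,T\big(p_l\,e^{iw_l/p_l^\circ}\big)_{l=1}^R\Big|,$$
with moduli taken entrywise. This map is smooth near $(0,p^\circ)$, because $q^\circ$ has no zero entry. Since $T(p^\circ+iw)=q^\circ+Ow$, we have $A(0,p^\circ)=q^\circ$ and $\partial_wA(0,p^\circ)=O$.

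Let $P$ be the orthogonal projection onto $(q^\circ)^\perp$. By the implicit function theorem, the equation
$$PA(w,p)=Pq$$
has a continuous solution $w(p,q)$ near $(p^\circ,q^\circ)$, with $w(p^\circ,q^\circ)=0$.

By unitarity and (III.2), the vectors $A(w,p)$ and $q$ have the same norm. Both have a positive component along $q^\circ$, and their components orthogonal to $q^\circ$ agree. Hence $A(w,p)=q$.

**Step 3: assembly.** Let $\widetilde T$ be the unitary that

- acts as $T$ from the input main coordinates to the output main coordinates,
- sends each input mode $m\in Z$ to the output side coordinate assigned to $m$, and
- sends the input side coordinate assigned to $m\in Z'$ to the output mode $m$.

Put $F=B'^\dagger\widetilde TB$. It depends only on $(x^\circ,y^\circ)$.

Choose the input main phases as in Step 2. Choose the output main phases to be those of the image under $T$. This fixes the phases of all side coordinates. Finally, give each input mode in $Z$ and each output mode in $Z'$ the phase of the side coordinate matched with it.

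All moduli and phases now agree, so $F$ maps the chosen input to the chosen output. The choices use only continuous functions and arguments of complex numbers. With the convention $\arg0=0$, they are Borel. ∎

## Literature

Araki, H., Yanase, M. M., 1960, Phys. Rev. **120**, 622

Dugić, M., 1998, "Many Time Interpretation of the Quantum Measurement Process", arXiv e-print, October 1998

Hsueh, C. K., Sawchuk, A. A., 1978, Appl. Opt. **17**, 3874

Hu, L., Jordan, A. N., 2023, "Describing the Wave Function Collapse Process with a State-dependent Hamiltonian", arXiv:2301.09274

Idel, M., Wolf, M. M., 2015, Linear Algebra Appl. **471**, 76

Irani, S., Natarajan, A., Nirkhe, C., Rao, S., Yuen, H., 2022, "Quantum search-to-decision reductions and the state synthesis problem", arXiv:2111.02999

Janson, S., 1997, "Gaussian Hilbert Spaces", Cambridge University Press

Jeknić-Dugić, J., Arsenijević, M., Dugić, M., 2014, "A local-time-induced unique pointer basis", arXiv:1401.2938

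Jeknić-Dugić, J., Arsenijević, M., Dugić, M., 2025, "Macroscopic quantum distinguishability, identity and irreversibility in the Local Time Scheme", arXiv:2502.20400

Kryukov, A. A., 2026, "Quantum Paradoxes and the Quantum-Classical Transition under Unitary Measurement Dynamics with Random Hamiltonians", arXiv:2601.17976

Raeker, B. O., Grbic, A., 2021, Phys. Rev. Applied **15**, 054039

Rosenthal, G., 2024, "Efficient Quantum State Synthesis with One Query", arXiv:2306.01723

Vellekoop, I. M., Mosk, A. P., 2007, Opt. Lett. **32**, 2309

Wyrowski, F., 1991, Opt. Lett. **16**, 1915
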